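\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,xspace,algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dtv}{d_{\rm TV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\load}{load}
\newcommand{\SAMP}{\textsf{SAMP}\xspace}
\newcommand{\COND}{\textsf{COND}\xspace}
\newcommand{\PCOND}{\textsf{PAIRCOND}\xspace}
\newcommand{\ICOND}{\textsf{INTCOND}\xspace}
\newcommand{\EVAL}{\textsf{EVAL}\xspace}
\newcommand{\yes}{\textsf{yes}\xspace}
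\newcommand{\no}{\textsf{no}\xspace}

\title{\textsc{Two Points at a Time}\\ \large (Tight bounds for testing monotonicity of distributions)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that testing whether a distribution on $\{1,\dots,n\}$ is monotone takes $\Theta(1/\eps^2)$ conditional samples. This improves the $\tilde O(1/\eps^{22})$ bound of Canonne and the $\tilde O(1/\eps^4)$ bound of Narayanan, and answers a question of the latter. The tester conditions only on pairs of points, and accepts distributions that are $c\eps$-close to monotone for an absolute constant $c>0$. We also determine the complexity up to constant factors with dual, cumulative dual and evaluation access, the last result disproving a conjecture of Canonne. With interval queries it is $\tilde\Theta((\log n)/\eps^2)$.
\end{abstract}

\section{Introduction}

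Whether frequencies decrease along an ordered domain is among the simplest questions one can ask about the shape of data. With independent samples it is an expensive one: about $\sqrt n/\eps^2$ samples are needed to tell a monotone distribution on $[n]=\{1,\dots,n\}$ from one that is $\eps$-far from monotone \cite{BKR04,Pan08,ADK15}.

Canonne \cite{Can15} studied how stronger access to the distribution changes this. His main theorem removes the dependence on $n$: if the tester can sample conditioned on sets of its choice, $\tilde O(1/\eps^{22})$ queries suffice. Narayanan \cite{Nar21} brought this down to $\tilde O(1/\eps^4)$ and asked whether $\tilde O(1/\eps^2)$ is possible. We prove that it is, with no logarithmic factor and with conditioning sets of size two. We then settle the other models of \cite{Can15}.

\paragraph{Caveat.} Our bounds for interval queries differ by a power of $\log((\log n)/\eps)$. All the others match up to constants, which we have not optimized.

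\subsection{Results}

Table~\ref{tab} compares our results with the best earlier bounds we know of. The main one is the first row (Theorem~\ref{thm:main}). Even for constant $\eps$, the known testers using pair queries had a cost growing with $n$. The \EVAL row shows that for constant $\eps$ the adaptive complexity is $\Theta(\log n/\log\log n)$, whereas \cite[Section 5.3]{Can15} conjectures a lower bound of $\Omega((\log n)/\eps)$.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l|c|c|}\hline
\textsc{Model}&\textsc{Earlier upper bound}&\textsc{This work}\\\hline
\COND&$\tilde O(1/\eps^4)$ \cite{Nar21}&$\Theta(1/\eps^2)$\\\hline
\PCOND&$\mathrm{poly}(\log n,1/\eps)$ \cite{Can20}&$\Theta(1/\eps^2)$\\\hline
\ICOND&$\tilde O(\log^5 n/\eps^4)$ \cite{Can15}&$\tilde\Theta(\log n/\eps^2)$\\\hline
\EVAL&$O(\log n/\eps+1/\eps^2)$ \cite{Can15}&$\Theta\Big(\frac1\eps+\big(\frac{\log n}{\eps}\big)^{2/3}+\frac{\log n}{\log(2+\eps^2\log n)}\Big)$\\\hline
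Dual&$O(\log n/\eps^3)$ \cite{Can15}&$\Theta(1/\eps)$\\\hline
Cumulative Dual&$\tilde O(1/\eps^4)$ \cite{Can15}&$\Theta(1/\eps)$\\\hline
\end{tabular}
\caption{Query complexity of monotonicity testing, for small $\eps$ and (in the last three rows) $n\ge1/\eps$. The lower bounds $\Omega(1/\eps^2)$ and $\Omega(1/\eps)$ were known. All upper bounds in the last column, and the stronger lower bounds for \ICOND and \EVAL, are new.}\label{tab}
\end{table}

\subsection{Techniques}

We first reduce the problem to one about bounded functions. A sample $x\sim D$ defines a \emph{local view}, the function $y\mapsto D(y)/(D(y)+D(x))$ on a window around $x$. The expected $L_1$ distance of this function from monotonicity is within constant factors of that of $D$, and a pair query flips a coin whose bias is one of its values.

We then compare the local view with a monotone correction of it, defined by bisection. The correction can be evaluated to accuracy $\eta$ at a random point with $O(1/\eta^2)$ flips, with no loss for the depth of the search. The reason is that the range of possible values halves on average at each step, and sequential comparisons are cheap while this range is wide. The costs therefore behave like a geometric series.

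Several ingredients are borrowed. Checking monotonicity along a binary search goes back to \cite{EKKRV00}, local correction to \cite{ACCL08}, and the treatment of $L_1$ distance by level sets to \cite{BRY14}. Comparisons use a sequential test in the style of Wald \cite{Wal45}. Accuracies are combined by Levin's work investment strategy \cite{Lev87,BRY14}. Other debts are noted where they arise.

\subsection{Organization}

Section~\ref{sec:prelim} has the definitions and Section~\ref{sec:prev} reviews earlier work. Section~\ref{sec:cond} treats the conditional models, Section~\ref{sec:eval} evaluation queries, and Section~\ref{sec:dual} the two dual models.

\section{Preliminaries}\label{sec:prelim}

Monotone means non-increasing. We write $d(D)$ for the total variation distance from $D$ to the nearest monotone distribution on $[n]$. An \emph{$(\eps_1,\eps)$-tolerant tester} accepts if $d(D)\le\eps_1$ and rejects if $d(D)\ge\eps$, each with probability at least $2/3$. A \emph{tester} is the case $\eps_1=0$. We set $c_0=2^{-24}$.

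\paragraph{Models and access to the distributions.} A \COND query \cite{CFGM13,CRS15} names a set $S$ and returns a sample from $D$ conditioned on $S$. Our algorithms only name sets of positive weight. In \PCOND, $S$ must be $[n]$ or a pair, and in \ICOND an interval. An \EVAL query returns $D(i)$ for a chosen $i$. Dual access provides samples and \EVAL queries; Cumulative Dual access provides samples and the values $D([i])$ \cite{CR14}.

\paragraph{On the domain.} We regard $D$ as a density on $(0,\infty)$, with $D(t)=D(\lceil t\rceil)$ for $t\le n$ and $D(t)=0$ for $t>n$. Subtracting a uniform number in $[0,1)$ turns a sample into a sample from this density. For a set of reals, $|\cdot|$ is Lebesgue measure.

\begin{fact}\label{fact:norm}
If $g\ge0$ is monotone on $(0,\infty)$, then $d(D)\le\|D-g\|_1$.
\end{fact}
\begin{proof}
Restrict $g$ to $(0,n]$ and average it on unit intervals; this does not increase $\|D-g\|_1$. If now $g=0$ the claim is trivial. Otherwise, normalizing moves $g$ by $|1-\|g\|_1|\le\|D-g\|_1$.
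\end{proof}

\paragraph{On monotone functions.} The \emph{dyadic intervals} of $J=[a,b]$ are those obtained from $J$ by repeated halving.

\begin{definition}[Clipping]\label{def:clip}
Let $f$ be a step function on $J$ with $f(a)\ge f(b)$. Set $\hat f(a)=f(a)$, $\hat f(b)=f(b)$ and, for each dyadic interval $[l,r]$ with midpoint $m$,
\[\hat f(m)=\med\{\hat f(l),f(m),\hat f(r)\}.\]
These values are monotone. The \emph{clipping} $\hat f$ is a monotone extension of them to $J$.
\end{definition}

\begin{fact}\label{fact:clip}
If $f$ is monotone, then $\hat f=f$ almost everywhere. In general, let $s$ be uniform in $J$, and let $[l_t,r_t]$ be the dyadic interval of depth $t$ containing it. Then:
\begin{enumerate}
\item[(i)] $\E[\hat f(l_t)-\hat f(r_t)]=2^{-t}(f(a)-f(b))$;
\item[(ii)] for an independent uniform $u\in[f(b),f(a)]$, one can decide whether $u<\hat f(s)$ with two further evaluations of $f$ in expectation.
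\end{enumerate}
\end{fact}
\begin{proof}
The first claim follows by induction on the depth, and (i) by telescoping. For (ii), bisect until $u\notin[\hat f(r_t),\hat f(l_t)]$. By (i), more than $t$ evaluations are needed with probability $2^{-t}$.
\end{proof}

For a step function $f\colon(0,1]\to[0,1]$, let $\dist(f)$ be its $L_1$ distance to monotone $[0,1]$-valued functions. Extend $f$ by $1$ on $(-\infty,0]$ and by $0$ on $(1,\infty)$. The next lemma shows that a randomly shifted clipping is nearly a best monotone approximation.

\begin{lemma}\label{lem:shift}
Let $\sigma$ be uniform in $[0,1)$, and let $\hat f$ be the clipping of $f$ on $J=[-\sigma,2-\sigma]$. Then $\dist(f)\le\E\int_J|f-\hat f|\le9\dist(f)$.
\end{lemma}
\begin{proof}
The first inequality holds because $\hat f$ is monotone. For the second, let $h\colon(0,1]\to[0,1]$ be monotone, extended like $f$. Fix $u\in(0,1)$. Let $\tau$ and $\tau^*$ be the right endpoints of $\{\hat f>u\}$ and $\{h>u\}$, and let $B=\{f>u\}\triangle\{h>u\}$. By induction, at every depth there is a dyadic interval $[l,r]\ni\tau$ with $\hat f(l)>u\ge\hat f(r)$ and $f(l)>u\ge f(r)$.

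If $\tau>\tau^*$, then $2\lambda<\tau-\tau^*\le4\lambda$ for some $\lambda\in\{1/2,1/4,\dots\}$. The left endpoint of the above interval of length $\lambda$ lies in $B_\lambda=B\cap(\tau^*+\lambda,\tau^*+4\lambda]$. It also lies in the lattice $\lambda\mathbb Z-\sigma$, which meets $B_\lambda$ with probability at most $|B_\lambda|/\lambda$. Hence
\[\E(\tau-\tau^*)_+\le\sum_\lambda4|B_\lambda|\le8\,|B\cap(\tau^*,\infty)|.\]
The other side is symmetric, so $\E|\tau-\tau^*|\le8|B|$. Integrating over $u$ gives $\E\int_J|\hat f-h|\le8\|f-h\|_1$, and the triangle inequality concludes.
\end{proof}

\paragraph{Other tools.} For the Kullback--Leibler divergence (in nats) we use the chain rule, Pinsker's inequality, the bound $\|\sqrt P-\sqrt Q\|_2^2\le\KL(P\|Q)$ and, for Bernoulli laws, $\KL(p\|q)\le(p-q)^2/(q(1-q))$. An algorithm of expected cost at most $q$ is stopped after $20q$ queries, which adds at most $1/20$ to its error.

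\section{Previous work}\label{sec:prev}

Batu, Kumar and Rubinfeld \cite{BKR04} search for a partition into polylogarithmically many nearly uniform intervals. The \ICOND tester of \cite{Can15} follows this plan, and pays for every interval.

The \COND testers of \cite{Can15,Nar21} instead flatten $D$ on Birg\'e's fixed partition into geometrically growing intervals \cite{Bir87}. They test that the flattening is close to monotone, and estimate its distance to $D$. The latter step averages $O(1/\eps^2)$ estimates of a distance to uniformity. Each costs $\tilde O(1/\eps^{20})$ queries in \cite{Can15} and $\tilde O(1/\eps^2)$ in \cite{Nar21}. Our \PCOND tester uses neither the flattening nor a uniformity tester.

Lower bounds for uniformity carry over to monotonicity \cite{BKR04,Can15}. This gives $\Omega(1/\eps^2)$ for \COND and $\Omega(\log n/\log\log n)$ for \ICOND \cite{CRS15}, and $\Omega(1/\eps)$ for Cumulative Dual access \cite{CR14}. For \EVAL, \cite{Can15} proves $\Omega((\log n)/\eps)$ against non-adaptive testers and, using a construction of Har-Peled, $\Omega(\log n/\log\log n)$ against adaptive ones.

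\section{With conditional samples}\label{sec:cond}

\begin{theorem}\label{thm:main}
For all $n$ and $\eps\in(0,1]$, there is a $(c_0\eps,\eps)$-tolerant tester for monotonicity making $O(1/\eps^2)$ \PCOND queries. For $n\ge2$ and $\eps\le1/4$, every tester needs $\Omega(1/\eps^2)$ queries, even in \COND.
\end{theorem}

\begin{theorem}\label{thm:int}
Let $n\ge2$, $\eps\le1/16$ and $N=(\log n)/\eps$. Monotonicity can be tested with $O\big((\log n\log^2N+\log^6N)/\eps^2\big)$ \ICOND queries, and $\Omega\big(\log n/(\eps^2\log N)\big)$ are necessary.
\end{theorem}

We prove the two upper bounds in turn, and then the lower bounds.

\subsection{An $O(1/\eps^2)$-query tester for \PCOND}

\subsubsection{Reduction to local views}

For $j\in\mathbb Z$ let $B_j=(2^j,2^{j+1}]$. For $x\in B_j$ and $s\in(0,1]$, define
\[\gamma_x(s)=\med\{2^{j+2}s,\ x,\ 2^{j+2}s+2^{j-1}\}.\]
This map sweeps $B_{j-1}\cup B_j\cup B_{j+1}$ from left to right, pausing at $x$. For uniform $s$, the law of $\gamma_x(s)$ has density $2^{-j-2}$ on these three blocks and an atom of mass $1/8$ at $x$. Thus, for every $e\ge0$,
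\begin{equation}\label{eq:avg}
\int_0^\infty\!\!\int_0^1e(\gamma_x(s))\,ds\,dx=\Big(\frac18+\frac34\Big)\int e\le\int e .
\end{equation}
When $D(x)>0$, the \emph{local view} from $x$ is
\[f_x(s)=\frac{D(\gamma_x(s))}{D(\gamma_x(s))+D(x)}\qquad(0<s\le1).\]

\begin{lemma}\label{lem:local}
$d(D)/192\le\E_{x\sim D}\dist(f_x)\le2d(D)$.
\end{lemma}
\begin{proof}
Let $P$ be a nearest monotone distribution. The function $t\mapsto t/(t+D(x))$ is increasing and $1/D(x)$-Lipschitz, so $D(x)\dist(f_x)\le\int_0^1|D-P|(\gamma_x(s))\,ds$. The upper bound follows from \eqref{eq:avg}.

For the lower bound, let $A\subset(0,\infty)$ be a finite union of bounded intervals. Let $\delta_x(A)$ be the $L_1$ distance from $\mathbf 1_A\circ\gamma_x$ to monotone \emph{Boolean} functions, and $R(A)=\int_A\delta_x(A)\,dx$. We claim that
\begin{equation}\label{eq:set}
|A\triangle(0,t]|\le48R(A)\quad\text{for some }t\ge0 .
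\end{equation}
Write $a_j=|B_j\cap A|$ and $h_j=|B_j\setminus A|$. For $x\in A\cap B_j$, the function $\mathbf 1_A\circ\gamma_x$ has zeros of measure $h_{j-1}/2^{j+2}\le1/8$ to the left of ones of measure $1/8$. So $\delta_x(A)\ge h_{j-1}/2^{j+2}$, and
\[S:=\sum_j a_jh_{j-1}/2^{j-1}\le8R(A).\]
Call $B_j$ \emph{dense} if $a_j\ge2^{j-1}$. The $j$th term of $S$ is at least $h_{j-1}$ if $B_j$ is dense, and at least $a_j/2$ if $B_{j-1}$ is not. If no block is dense, then $|A|\le2S$ and we take $t=0$. Otherwise let $B_p$ be the last dense block, and consider three regions.
\begin{itemize}
\item To the right of $B_{p+1}$, the set $A$ has measure at most $2S$.
\item Let $B_i$ be the last block before $B_p$ that is not dense, with $i=-\infty$ if there is none. Then $\sum_{i\le j<p}h_j\le S$ and, for finite $i$, $2^i\le2h_i\le2S$. So $|(0,2^p]\setminus A|\le3S$.
\item Choose $t\in[2^p,2^{p+2}]$ minimizing $w=|(A\triangle(0,t])\cap(B_p\cup B_{p+1})|$. Each $x\in A\cap B_p$ has $\delta_x(A)\ge w/2^{p+2}$, and $a_p\ge2^{p-1}$. So $w\le8R(A)$.
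\end{itemize}
The total is at most $5S+8R(A)$, which proves \eqref{eq:set}. Since $\big||A|-t\big|\le|A\triangle(0,t]|$, we also get $\big|A\triangle(0,|A|]\big|\le96R(A)$.

Now let $A_\theta=\{D>\theta\}$. The level set $\{f_x>u\}$ equals $\gamma_x^{-1}(A_\theta)$ for $u=\theta/(\theta+D(x))$, and $du/d\theta\ge1/(4D(x))$ for $\theta\le D(x)$. The $L_1$ distance between two functions is the integral of the distances between their level sets, so
\[4D(x)\dist(f_x)\ge\int_0^{D(x)}\delta_x(A_\theta)\,d\theta .\]
Integrating over $x$ gives $4\,\E\dist(f_x)\ge\int_0^\infty R(A_\theta)\,d\theta$. Finally, the decreasing rearrangement $D^*$ of $D$ is a monotone distribution, and therefore
\[2d(D)\le\|D-D^*\|_1=\int_0^\infty\big|A_\theta\triangle(0,|A_\theta|]\big|\,d\theta\le384\,\E\dist(f_x).\qedhere\]
\end{proof}

Draw $x\sim D$, then $\sigma$ uniformly in $[0,1)$, then $s$ uniformly in $J=[-\sigma,2-\sigma]$. Extend and clip $f_x$ as in Lemma~\ref{lem:shift}, and put
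\[Y=|f_x(s)-\hat f_x(s)|\in[0,1].\]
Since $|J|=2$, Lemmas~\ref{lem:shift} and~\ref{lem:local} give the following.

\begin{corollary}\label{cor:Y}
$d(D)/384\le\E Y\le9d(D)$.
\end{corollary}

An \emph{$(\eta,\beta)$-probe} is a procedure that draws $(x,\sigma,s)$ and outputs a bit which, except with probability $\beta$, equals a bit $Z$ satisfying $\ind{Y>8\eta}\le Z\le\ind{Y>\eta}$. Let $\eta_0$ be the power of two in $(2^{-15}\eps,2^{-14}\eps]$, let $\eta_k=2^k\eta_0$, and define $K$ by $\eta_K=1/8$.

\begin{lemma}\label{lem:levin}
Suppose $\sum_{k=0}^K2^k\beta_k\le1/20$. Run $2^k$ independent $(\eta_k,\beta_k)$-probes for each $0\le k\le K$, and reject if any outputs $1$. This is a $(c_0\eps,\eps)$-tolerant tester with error at most $1/10$.
\end{lemma}
\begin{proof}
Except with probability $1/20$, all outputs equal their bits $Z$. Let $\mu$ be the expected sum of these independent bits. For every $Y\in[0,1]$,
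\[\sum_k2^k\ind{Y>\eta_k}\le\frac{2Y}{\eta_0},\qquad\sum_k2^k\ind{Y>8\eta_k}\ge\frac{Y}{8\eta_0}-1 .\]
If $d(D)\le c_0\eps$, Corollary~\ref{cor:Y} gives $\mu\le18\cdot2^{-9}<1/20$. If $d(D)\ge\eps$, it gives $\mu\ge2^{14}/3072-1>4$, so all the bits vanish with probability at most $e^{-4}$.
\end{proof}

\subsubsection{Sequential comparisons}

Fix $x$ and write $f=f_x$. For any point $y$, one \PCOND query on $\{\lceil x\rceil,\lceil\gamma_x(y)\rceil\}$ flips a coin of bias $f(y)$. No query is needed if $y\notin(0,1]$, if $\gamma_x(y)>n$, or if the two elements coincide, because the bias is then known.

Define $\load(\Delta)=1$ for $\Delta\le2\eta$, and $\load(\Delta)=2\eta/\Delta$ otherwise.

\begin{lemma}\label{lem:compare}
Let $\eta\in(0,1]$, $\beta\le1/e$ and $T=\lceil32\ln(1/\beta)/\eta^2\rceil$. There is a procedure $\textsc{Compare}_\eta(y,z)$ answering \yes or \no with the following guarantees, where $\Delta=f(y)-f(z)$. Call \yes wrong if $\Delta\le\eta$, and \no wrong if $\Delta>2\eta$. The answer is wrong with probability at most $\beta\load(\Delta)$, and the expected number of flips is at most $2T\load(\Delta)$.
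\end{lemma}
\begin{proof}
Let $b=\ln(1/\beta)\ge1$. In round $i$, flip both coins and get $X_i,X_i'$. Let $S_t=\sum_{i\le t}(X_i-X_i'-3\eta/2)$. Answer \yes as soon as $S_t\ge b/\eta$, and \no if this has not happened after $T$ rounds.

If $\Delta\le\eta$, then $e^{\eta S_t}$ is a supermartingale by Hoeffding's lemma. By the maximal inequality, \yes has probability at most $e^{-b}=\beta$.

If $\Delta>2\eta$, the drift is $\mu=\Delta-3\eta/2\ge\Delta/4$, and $b/\eta\le\mu T/2$. With $\rho=\Delta/(2\eta)>1$, Hoeffding's inequality bounds the probability of \no by $e^{-\mu^2T/8}\le\beta^{\rho^2}\le\beta/\rho$. By Wald's identity, the expected number of rounds is at most $(b/\eta+1)/\mu\le T/\rho$.
\end{proof}

\subsubsection{The algorithm}

Algorithm~\ref{alg} follows the bisection towards $s$. It keeps two points $y,z$ whose values approximate $\hat f(l)$ and $\hat f(r)$. A midpoint becomes one of these points only when its value is clearly between theirs. This prevents errors from accumulating along the path.

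\begin{algorithm}[ht]
\caption{$\textsc{Probe}(\eta,\beta)$, for $\eta\le1/8$. Every comparison has error parameter $\beta/14$.}\label{alg}
\begin{algorithmic}[1]
\State Draw $(x,\sigma,s)$. Set $[l,r]\gets J$, $y\gets l$, $z\gets r$.
\While{$y\ne z$}
\State Set $m\gets(l+r)/2$. Run $\textsc{Compare}_\eta(y,m)$ and $\textsc{Compare}_\eta(m,z)$.
\State Set $w\gets y$ if the first says \no; otherwise $w\gets z$ if the second says \no; otherwise $w\gets m$.
\State If $s<m$, set $(r,z)\gets(m,w)$. Otherwise set $(l,y)\gets(m,w)$.
\EndWhile
\State \Return $1$ if $\textsc{Compare}_{3\eta}(s,y)$ or $\textsc{Compare}_{3\eta}(y,s)$ says \yes, and $0$ otherwise.
\end{algorithmic}
\end{algorithm}

The \emph{corrected run} is the run in which each wrong answer is replaced by the opposite one. It agrees with the true run until the first wrong answer.

\begin{lemma}\label{lem:probe}
For every $D$, the corrected run makes $O(\eta^{-2}\log(2/\beta))$ queries in expectation, and its output $Z$ satisfies $\ind{Y>8\eta}\le Z\le\ind{Y>\eta}$. The true run differs from it with probability at most $\beta$.
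\end{lemma}
\begin{proof}
We work in the corrected run, with $x$ and $\sigma$ fixed.

\emph{Correctness.} We maintain the invariant
\[|f(y)-\hat f(l)|\le2\eta,\qquad|f(z)-\hat f(r)|\le2\eta .\]
It holds initially, so it suffices to show that $|f(w)-\hat f(m)|\le2\eta$ in each iteration. If $w=m$, then $f(m)=\med\{f(y),f(m),f(z)\}$, and the claim follows because the median is $1$-Lipschitz in the maximum norm. If $w=y$, then both $f(m)$ and $\hat f(l)$ are at least $f(y)-2\eta$. Hence $f(y)-2\eta\le\hat f(m)\le\hat f(l)\le f(y)+2\eta$. The case $w=z$ is symmetric.

At the end $y=z$ and $\hat f(r)\le\hat f(s)\le\hat f(l)$, so $|f(y)-\hat f(s)|\le2\eta$. Output $1$ implies $|f(s)-f(y)|>3\eta$, and so $Y>\eta$. Output $0$ implies $|f(s)-f(y)|\le6\eta$, and so $Y\le8\eta$.

\emph{Total load.} Call an iteration a \emph{split} if both answers are \yes. Given the past and the two answers, the event $s<m$ has probability $1/2$. An iteration that is not a split therefore ends the loop with probability $1/2$, and otherwise leaves $(y,z)$ unchanged. There are at most two such iterations in expectation, with total load at most $4$.

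In a split, $a=f(y)-f(m)$ and $b=f(m)-f(z)$ both exceed $\eta$, and the load is at most $2\eta/a+2\eta/b$. Consider the potential $\Phi=\eta/(f(y)-f(z))$, frozen just before the loop ends. It lies in $(0,1]$ and changes only in splits. There its expected increase is
\[\frac12\Big(\frac\eta a+\frac\eta b\Big)-\frac\eta{a+b}\ge\frac14\Big(\frac\eta a+\frac\eta b\Big).\]
So the splits have expected total load at most $8$. With the last two comparisons, the expected total load is at most $14$. As every load is at least $2\eta$, the loop ends almost surely.

The load of each comparison is determined before it is run. Summing the bounds of Lemma~\ref{lem:compare} gives both the expected cost and the probability of a correction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:levin} with Algorithm~\ref{alg} and $\beta_k=4^{-k}/40$. The corrected runs have expected total cost
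\[\sum_{k=0}^K2^k\cdot O\Big(\frac{k+1}{4^k\eta_0^2}\Big)=O(1/\eps^2).\]
Stop after $20$ times this bound. The event that some run needs a correction is already counted in Lemma~\ref{lem:levin}, so the error is at most $1/10+1/20$.
\end{proof}

\subsection{An $\tilde O((\log n)/\eps^2)$-query tester for \ICOND}

Let $L=\lceil\log_2n\rceil$, $\zeta=\eps/(3\sqrt L)$ and $\alpha=c\zeta^2$, for a small constant $c>0$. Cut $[n]$ from left to right into \emph{cells}, the cell starting at $a$ having $\lceil\alpha a\rceil$ points (the last may have fewer). There are $O(L/\alpha)$ cells. Let $\bar D$ be $D$ averaged on each cell. If $D$ is monotone, so is $\bar D$. If $d(D)\ge\eps$, then $d(\bar D)\ge\eps/2$ or $\dtv(D,\bar D)\ge\eps/2$. We run one test for each possibility, and accept if both do.

\paragraph{Testing $\bar D$.} We apply Lemma~\ref{lem:levin} to $\bar D$ with parameter $\eps/2$. One query gives a sample from $\bar D$. To approximate its values we use the simulation of Adar \cite{Ada25}.

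Take a balanced binary tree with the cells as leaves, of depth $H=O(\log N)$. At each internal node $v$, estimate the conditional probability $p_v$ of the left child by its frequency $\tilde p_v$ in $T$ fresh samples. Multiplying along paths and spreading evenly within cells defines a distribution $\tilde D$. Nodes are sampled only when needed, from the top down, stopping at a zero factor. A value of $\tilde D$ thus costs at most $HT$ queries. Since $\E\KL(\tilde p_v\|p_v)\le1/T$, the chain rule gives
\[\E\int e\le\E\KL(\tilde D\|\bar D)\le H/T,\qquad\text{where }e=\big(\sqrt{\tilde D}-\sqrt{\bar D}\big)^2 .\]

A probe uses a fresh $\tilde D$ and draws $(x,\sigma,s)$ for $\bar D$. Let $f$ be the local view of $\bar D$, and $\tilde f$ the same expression in $\tilde D$, with $0/0=0$. For $y\in(0,1]$, $f(y)$ is the squared first coordinate of $\xi/\|\xi\|$, where $\xi=\big(\bar D(\gamma_x(y))^{1/2},\bar D(x)^{1/2}\big)$. Using $\big\|\xi/\|\xi\|-\xi'/\|\xi'\|\big\|\le2\|\xi-\xi'\|/\|\xi\|$, we get
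\[\bar D(x)\big(\tilde f(y)-f(y)\big)^2\le16\big(e(x)+e(\gamma_x(y))\big).\]
This also holds when the vector $\xi'$ for $\tilde D$ is zero.

Let $y$ be $s$ or one of the first $t$ midpoints on the path to $s$. It is independent of $(x,\tilde D)$ and, thanks to the shift $\sigma$, has density at most $1$. By \eqref{eq:avg}, $\E(\tilde f(y)-f(y))^2\le32H/T$. Compute $\tilde Y$ by evaluating the expression $|f(s)-\hat f(l_t)|$ with $\tilde f$ in place of $f$. The expression is $2$-Lipschitz in the $t+1$ values it uses, in the maximum norm. With Fact~\ref{fact:clip}(i), this gives
\[\E(\tilde Y-Y)^2=O(2^{-t}+tH/T).\]
By Markov's inequality, $\ind{\tilde Y>2\eta}$ is an $(\eta,\beta)$-probe for suitable $t=O(\log(1/\eta\beta))$ and $T=O(tH/(\beta\eta^2))$. It costs $O(t^2H^2/(\beta\eta^2))$ queries. With $\beta_k=2^{-k}/(20(K+1))$, the test costs $O(\log^6N/\eps^2)$ queries in total.

\paragraph{Testing that $D$ is close to $\bar D$.} This step follows the approach to interval queries of Adar, Fischer and Levi \cite{AFL24}. Halve each cell recursively, as evenly as possible, down to single points. At an internal node $v$, let $p_v$ and $q_v\in[1/3,2/3]$ be the conditional probabilities of the left child under $D$ and under the uniform distribution. Draw $i\sim D$ and a uniform depth in $\{0,\dots,L-1\}$. Let $\Delta=|p_v-q_v|$ for the internal node of that depth containing $i$, and $\Delta=0$ if there is none. Then
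\[2\dtv(D,\bar D)^2\le\KL(D\|\bar D)\le\tfrac92\sum_vD(v)(p_v-q_v)^2=\tfrac92L\,\E\Delta^2 .\]
So $\dtv(D,\bar D)\ge\eps/2$ implies $\E\Delta^2\ge\zeta^2$.

If $D$ is monotone, then $\Delta\le1-D(b)/D(a)$ in a cell $[a,b]$. Such a cell is a singleton or has at most $2\alpha a$ points. Hence
\[\E\Delta\le2\alpha\sum_{[a,b]}a\,(D(a)-D(b))\le2\alpha\sum_ii\,(D(i)-D(i+1))=2\alpha .\]

For each $k\ge0$ with $\theta_k=2^k\zeta/8\le1$, draw $4^k$ copies of $\Delta$ and estimate each to within $\theta_k/4$. Reject if an estimate exceeds $\theta_k/2$. With $O(\theta_k^{-2}\log N)$ queries per copy, all estimates are accurate with probability $19/20$. The total cost is $O(\zeta^{-2}\log^2N)$.

For monotone $D$, the expected number of copies with $\Delta>\theta_k/4$ is $O(\alpha/\zeta^2)$, which is at most $1/20$ for small $c$. If $\E\Delta^2\ge\zeta^2$, the expected number with $\Delta>\theta_k$ is at least $\E\Delta^2/(4\theta_0^2)-1\ge15$. The copies are independent, so one occurs except with probability $e^{-15}$. Each of the two tests therefore errs with probability at most $1/10$, which proves the upper bound in Theorem~\ref{thm:int}.\qed

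\subsection{Lower bounds}

The distribution $(\frac12,\frac12,0,\dots,0)$ is monotone, and $(\frac12-\eps,\frac12+\eps,0,\dots,0)$ is $\eps$-far from monotone. A \COND query reveals at most one flip of a coin of bias $\frac12$ or $\frac12+\eps$. So $\Omega(1/\eps^2)$ queries are needed, which completes Theorem~\ref{thm:main}.

For \ICOND we hide a perturbation at a random scale and offset, as in \cite{CRS15}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:int}]
We may assume that the tester makes $q\le N^2$ queries. Let $Q=\lceil N^6\rceil\ge100q^2$ and $S=\lfloor\frac12\log_Qn\rfloor-1$. If $S<1$, the claim follows from the $\Omega(1/\eps^2)$ bound. Otherwise $S=\Omega(\log n/\log N)$.

Pick $\lambda$ uniformly from $\{Q^2,Q^4,\dots,Q^{2S}\}$. Cut $\mathbb Z$ into blocks of $2\lambda$ points, at a uniformly random offset. Each block contained in $[n]$ gets an independent random sign. Let $\phi$ equal this sign on the left half of the block and its opposite on the right half, with $\phi=0$ elsewhere. Put $D=(1+8\eps\phi)/n$. With probability at least $0.99$, at least $n/(8\lambda)$ blocks have sign $-1$. Each contributes $16\eps\lambda/n$ to the $\ell_1$ distance from any monotone distribution, and then $d(D)\ge\eps$.

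Fix the tester's randomness and run it on the uniform distribution. Its queries $I_t$ and answers $X_t$ are independent of $\lambda$ and the offset. Given these two parameters, the likelihood ratio of the transcript is
\[\Lambda=\E_{\rm signs}\prod_t\frac{1+8\eps\phi(X_t)}{1+8\eps\bar\phi(I_t)},\]
where $\bar\phi(I)$ is the average of $\phi$ on $I$. Call a query \emph{short} if it has fewer than $\lambda/Q$ points, \emph{long} if it has at least $\lambda Q$, and \emph{medium} otherwise. The number $q'$ of medium queries satisfies $\E q'\le q/S$.

Except with probability $q/Q+2q^2/Q\le0.03$, every short query lies within a half-block, and the answers to long queries lie in distinct blocks. Assume this. The short factors equal $1$. A long query has $|\bar\phi(I_t)|\le2/Q$, so the long denominators multiply to at most $e^{0.01}$. Each medium factor involves at most three signs. The long numerators that involve none of these signs average to $1$, leaving at most $4q'$ numerators in all.

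Over the signs, the logarithm of each numerator has mean at least $\frac12\ln(1-64\eps^2)\ge-64\eps^2$. The logarithm of each medium denominator has mean at most $0$. Jensen's inequality gives $\Lambda\ge\exp(-0.01-256\eps^2q')$. The transcripts under the uniform distribution and under the random $D$ are therefore at distance at most
\[\E(1-\Lambda)_+\le0.04+256\eps^2q/S .\]
A correct tester needs distance at least $1/3-0.01$, so $q=\Omega(S/\eps^2)$.
\end{proof}

\section{With \EVAL access}\label{sec:eval}

Let $\kappa>0$ be the solution of $\kappa\ln(1+\eps\sqrt\kappa)=\ln n$, and set $\alpha=\eps\sqrt\kappa$. Treating the cases $\alpha\le1$ and $\alpha\ge1$ separately shows that
\[\kappa=\Theta\bigg(\Big(\frac{\log n}\eps\Big)^{2/3}+\frac{\log n}{\log(2+\eps^2\log n)}\bigg).\]

\begin{theorem}\label{thm:eval}
For $\eps$ below an absolute constant and $n\ge1/\eps$, the query complexity of testing monotonicity in the \EVAL model is $\Theta(1/\eps+\kappa)$.
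\end{theorem}

The main task is to check that a monotone function has total mass close to $1$. The exponent $2/3$ is the one that appears in Novak's adaptive Monte Carlo integration of bounded monotone functions \cite{Nov92}.

\subsection{An $O(1/\eps+\kappa)$-query tester}

Query $D$ at $t_i=(1+\alpha)^i$ for $i=0,\dots,M$, where $t_M$ is the first of these points beyond $n$. This takes $O(\kappa)$ queries. Reject unless the values are monotone. The \emph{lower staircase} equals $D(1)$ on $(0,1]$ and $D(t_{i+1})$ on $(t_i,t_{i+1}]$. The area under it is
\[V=\sum_{i<M}t_i\big(D(t_i)-D(t_{i+1})\big).\]
Reject unless $0<V\le1$. A monotone $D$ passes both checks.

The \emph{boxes} $[t_i,t_{i+1}]\times[D(t_{i+1}),D(t_i)]$ have total area $\alpha V$. Let $\hat D$ be the clipping of $D$ on each $[t_i,t_{i+1}]$, with $\hat D=D$ elsewhere. It is monotone, and equals $D$ almost everywhere if $D$ is monotone. By Fact~\ref{fact:clip}(ii), deciding whether a uniform point of a box lies under $\hat D$ takes two queries in expectation. We perform two more checks.
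\begin{enumerate}
\item[(a)] Draw $\lceil12(1+\alpha)/\eps\rceil$ uniform points $(t,u)$ from the union of the boxes and the region under the staircase. Reject if one satisfies $D(t)\le u<\hat D(t)$.
\item[(b)] We have $\int\hat D=V(1+\alpha p)$, where $p$ is the fraction of the area of the boxes lying under $\hat D$. Estimate $p$ from $\lceil80\kappa\rceil$ uniform points of the boxes. Reject if the resulting estimate of $\int\hat D$ is below $1-\eps/4$.
\end{enumerate}
By Chebyshev's inequality, the estimate in (b) is off by less than $\eps/4$ with probability at least $19/20$. In that case a monotone $D$ is accepted, almost surely. If $d(D)\ge\eps$, Fact~\ref{fact:norm} gives
\[\eps\le\|D-\hat D\|_1=2\int(\hat D-D)_++\Big(1-\int\hat D\Big).\]
So either $\int(\hat D-D)_+\ge\eps/4$, and (a) rejects except with probability $e^{-3}$; or $\int\hat D\le1-\eps/2$, and (b) rejects if its estimate is accurate. The expected cost is $O(\kappa+(1+\alpha)/\eps)=O(\kappa+1/\eps)$.\qed

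\subsection{A matching adaptive lower bound}

The bound $\Omega(1/\eps)$ follows from Theorem~\ref{thm:dual} below, so assume $\kappa\ge1/\eps$. Then $\alpha\ge1/\sqrt\kappa$, which gives $\ln n\ge\sqrt\kappa/2$. Thus $1/\eps\le\kappa\le4\ln^2n$, and $n$ is large. As in \cite{Can15}, we remove mass from a monotone distribution and hide it on one point. Set
\[M=\Big\lfloor\frac\kappa{100}\Big\rfloor,\quad\delta=\alpha(1+\alpha),\quad y=\frac M{2(1+\alpha)^2},\quad k=\lfloor y\rfloor,\quad j=\lfloor\sqrt y\rfloor .\]
For small $\eps$ we have $y\ge1/(800(1/\kappa+\eps^2))\ge1$. Also $j^2\le k\le M/2$, $\delta k\le M/2$ and $j\ge\sqrt M/(3(1+\alpha))$.

Starting from $1$, lay out $M$ consecutive cells of lengths $\ell_1=\lceil1/\delta\rceil$ and $\ell_{i+1}=\lceil(1+\delta)\ell_i\rceil$. Since $\ell_{i+1}\le(1+2\delta)\ell_i\le(1+\alpha)^3\ell_i$, their total length is at most $\kappa(1+\sqrt\kappa)n^{3/100}\le n/2$. For $b\in\{0,1\}^M$, give each point of cell $i$ the weight
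\[\frac{1+\delta b_i}{(M+\delta k)\,\ell_i},\]
and give weight $0$ to all other points. These weights are monotone for every $b$.

In a \yes-instance, $b$ is uniform among strings with $k$ ones, and the weights sum to $1$. In a \no-instance, $b$ is uniform among strings with $k-j$ ones. The missing mass is then
\[\frac{\delta j}{M+\delta k}\ge\frac{2\alpha}{9\sqrt M}\ge2\eps ,\]
and we place it on a uniformly random point $z>n/2$. A monotone distribution gives $z$ weight at most $2/n\le\eps$, so every \no-instance is $\eps$-far from monotone.

Consider a deterministic algorithm making $q\le M/200$ queries. It finds $z$ with probability at most $2q/n\le q/M$. Apart from this it only reads bits of $b$. Stop it once it has seen at least $k/2$ ones. On \yes-instances this has probability at most $2q/M$, by Markov's inequality.

Before it is stopped, having read $t$ bits of which $a$ are ones, its next new bit is a one with probability $p=(k-a)/(M-t)\in[k/(2M),2/3]$ on \yes-instances. On \no-instances the probability is $p'=p-j/(M-t)$. Hence $\KL(p'\|p)\le32/(3M)$. By the chain rule and Pinsker's inequality, the advantage of the algorithm is at most $\sqrt{16q/(3M)}+3q/M<1/3$. This proves the lower bound $\Omega(M)=\Omega(\kappa)$, and Theorem~\ref{thm:eval}.\qed

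\section{With Dual and Cumulative Dual access}\label{sec:dual}

\begin{theorem}\label{thm:dual}
There is a $(c_0\eps,\eps)$-tolerant tester for monotonicity making $O(1/\eps)$ queries in the Dual model, and hence in the Cumulative Dual model. For $n\ge1/\eps$ and $\eps\le1/4$, every tester needs $\Omega(1/\eps)$ queries in both models.
\end{theorem}
\begin{proof}
Local views can now be evaluated exactly. Draw $(x,\sigma,s)$ as in Corollary~\ref{cor:Y}, and a uniform $u\in[0,1]$. By Fact~\ref{fact:clip}(ii), $O(1)$ expected queries decide whether $\ind{u<f_x(s)}\ne\ind{u<\hat f_x(s)}$. This event has probability $\E Y$. Repeat $\lceil1200/\eps\rceil$ times, and reject if it ever occurs. By Corollary~\ref{cor:Y}, the error is at most $e^{-3}$ when $d(D)\ge\eps$, and at most $9\cdot1201\,c_0$ when $d(D)\le c_0\eps$. Two cumulative queries simulate one \EVAL query.

The lower bound is essentially that of \cite{CR14}. Start from the uniform distribution and let $b=\lceil2\eps n\rceil\ge2$. Choose at random one of $\lfloor n/b\rfloor$ disjoint intervals of $b$ points, and move all its mass to its last point. The result is $\eps$-far from monotone. A sample or a query can reveal the change only if it falls in that interval, which has probability $O(\eps)$ each time.
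\end{proof}

\paragraph{Open question.} The tolerance in Theorem~\ref{thm:main} holds only for a small constant ratio between the two distances. Can $d(D)$ be estimated to within an additive $\eps$ with $\tilde O(1/\eps^2)$ conditional samples?

\end{document}
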